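\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\biboptions{numbers,sort&compress}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,topsep=3pt,itemsep=1pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\NN}{\mathbb N}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}

\makeatletter
\let\ps@pprintTitle\ps@plain
\makeatother

\begin{document}
\begin{frontmatter}
\title{A short construction of a non-sober core-compact meet-continuous dcpo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in ZFC, of a recent theorem of Chen: a locally
compact sober complete lattice can have a proper sub-dcpo with the same
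lattice of Scott-closed sets which is meet-continuous and core-compact,
yet neither sober nor locally compact. One explicit family of increasing
sequences determines both Scott topologies, and the necessary comparison
of cardinals reduces to a shift of indices.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:introduction}

The Scott space of a dcpo can fail to be sober \cite{Johnstone1981},
although this never happens for a quasicontinuous dcpo \cite{CLD2003}.
Jia asked whether core-compactness and meet-continuity together rule out
such a failure \cite[Question~4.5.8]{Jia2018}. They do for L-dcpos
\cite[Corollary~5.4]{XuJi2026}. Local compactness also implies sobriety
in the presence of meet-continuity \cite{He2026a} or second countability
\cite{HeZhang2026}, though not on its own \cite{He2026b}.

Chen showed that the answer to Jia's question is negative
\cite[Theorem~6.4]{Chen2026}. The counterexample is a proper sub-dcpo
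\(D\) of a locally compact sober complete lattice \(L\). The two dcpos
have isomorphic lattices of Scott-closed sets but are not isomorphic.
Thus \(L\) is not \emph{\(C_\sigma\)-unique}: its Scott-closed sets do
not determine it among dcpos \cite{ChenHe2026}.

We reprove the whole of this result as Theorem~\ref{thm:main}. The
general plan is Chen's. The lattice consists of sequences of finite sets
whose sizes are controlled by a real parameter, an idea going back to
Lawson \cite{Lawson1970}. The sub-dcpo is assembled from chains by a
transfinite recursion whose length is a covering number. No point is
placed above an older one, and this gives directed completeness.

The simplification has three sources. First, a single lifting property
of sequences yields the Scott topology of \(L\), the Scott topology of
\(D\), and meet-continuity. We therefore need neither the continuity of
binary meet nor Lawson's theorem on compact semilattices, on which
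Chen's description of \(\Sigma L\) rests. Second, our finite sets grow
like a tower of exponentials. The covering numbers to be compared then
differ only by a shift of indices, so the block coding in Chen's
appendix is not needed. Third, we start the recursion from an explicit
countable set. After that it has only one kind of step, and Chen's
family of reference points and layer of height zero disappear.

Chen derives the failure of local compactness from a theorem of He and
Zhang. That route is open here too, but the appendix gives a direct
argument. No result of \cite{Chen2026} is used in our proofs.

\section{Preliminaries}\label{sec:preliminaries}

We write \(\NN=\{1,2,\ldots\}\), \([n]=\{1,\ldots,n\}\) and
\(\mathfrak c=2^{\aleph_0}\). The indices \(k\) and \(m\) range over
\(\NN\), and cardinals are initial ordinals.

Our terminology follows \cite{CLD2003}. For a dcpo \(P\), the symbols
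\(\Sigma P\), \(\sigma(P)\) and \(\Gamma(P)\) stand for the Scott space
and its lattices of open and of closed sets. The closure of a point
\(x\) is \(\dn x\), so \(\Sigma P\) is sober when every irreducible
closed set has a greatest element. If \(P\) has a least element, then
\(P\) is the only neighbourhood of that element, and \(\Sigma P\) is
compact. A \emph{sub-dcpo} is a subset closed under directed suprema.

A space is \emph{locally compact} if every point has a base of compact
neighbourhoods. It is then \emph{core-compact}, meaning that its open
sets form a continuous lattice. A dcpo is \emph{meet-continuous} if,
whenever \(E\) is directed and \(q\leq\sup E\), the point \(q\) lies in
the Scott closure of \(\dn q\cap\dn E\) \cite{KouLiuLuo2003}.

\section{A lifting principle}\label{sec:lifting}

In this section \(L\) is any dcpo with a least element \(\bot\) and a
greatest element \(\top\), and \(L_+=L\setminus\{\bot\}\). Suppose that
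Scott-open neighbourhoods \(V_1(q),V_2(q),\ldots\) have been chosen for
each \(q\in L_+\). A sub-dcpo \(P\) of \(L\) containing \(\bot\) has the
\emph{lifting property} if the following holds:
\begin{quote}
for every \(q\in P\cap L_+\) and every choice of points
\(x_m\in V_m(q)\), there is an increasing sequence \((r_m)\) in \(P\)
with supremum \(q\) such that \(r_m\leq x_m\) for all \(m\).
\end{quote}
The points \(x_m\) are not required to lie in \(P\).

\begin{lemma}\label{lem:lifting}
Let \(P\) have the lifting property. Then \(P\) is meet-continuous.
Moreover, if \(q\in U\in\sigma(P)\) and \(q\neq\bot\), then
\(V_m(q)\subseteq\up_LU\) for some \(m\).
\end{lemma}

\begin{proof}
Let \(E\subseteq P\) be directed and \(q\in P\) with \(q\leq\sup E\).
The case \(q=\bot\) is trivial. Otherwise each \(V_m(q)\) contains
\(\sup E\), and hence some \(x_m\in E\). The resulting sequence
\((r_m)\) lies in \(\dn_Pq\cap\dn_PE\) and has supremum \(q\). This
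proves meet-continuity.

If the second assertion fails, choose \(x_m\in V_m(q)\setminus\up_LU\)
for every \(m\). Since \(\sup_mr_m=q\in U\), some \(r_m\) belongs to
\(U\). This contradicts \(r_m\leq x_m\).
\end{proof}

The next statement takes the place of the transfer theorem
\cite[Theorem~3.1]{Chen2026}.

\begin{theorem}\label{thm:transfer}
Let \(D\) be a sub-dcpo of \(L\) with the lifting property. Suppose that
\(\top\notin D\) and that
\begin{equation}\label{eq:density}
 V=\up_L(V\cap D)\qquad\text{for all }V\in\sigma(L).
\end{equation}
Then intersection with \(D\) gives isomorphisms
\(\sigma(L)\cong\sigma(D)\) and \(\Gamma(L)\cong\Gamma(D)\). In
particular, \(\Sigma D\) is a subspace of \(\Sigma L\). Furthermore,
\(D\) has no greatest element and \(\Sigma D\) is not sober.
\end{theorem}

\begin{proof}
As \(D\) is a sub-dcpo, \(V\mapsto V\cap D\) maps \(\sigma(L)\) into
\(\sigma(D)\). By Lemma~\ref{lem:lifting}, \(U\mapsto\up_LU\) maps
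\(\sigma(D)\) into \(\sigma(L)\). These monotone maps are mutually
inverse, by \eqref{eq:density} and the identity \(D\cap\up_LU=U\).
Passing to complements gives the claim for closed sets.

By \eqref{eq:density}, \(D\) is dense in the irreducible space
\(\Sigma L\), so \(\Sigma D\) is irreducible. If \(g\) were greatest in
\(D\), density would give \(\dn_Lg=L\), and so \(\top=g\in D\). Hence
\(D\) has no greatest element, and \(\Sigma D\) is not sober.
\end{proof}

\section{The complete lattice \texorpdfstring{\(L\)}{L}}\label{sec:ambient}

\subsection{The order and the basic open sets}

Define
\[
 n_1=2,\qquad n_{k+1}=2^{n_k},\qquad N_k=[n_{k+2}].
\]
Note that \(n_k\geq2^k\geq k+1\). A \emph{configuration} is an element
\(A=(A_k)_k\) of \(\mathcal C=\prod_k\mathcal P(N_k)\), and
\(\mathbf 0\) is the configuration whose coordinates are all empty. Put
\[
 L_+=\bigl\{(t,A)\in[0,\infty)\times\mathcal C:
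           |A_k|\leq n_k^{kt}\text{ for all }k\bigr\}.
\]
We order this set in reverse:
\[
 (t,A)\leq(s,C)\quad\Longleftrightarrow\quad
 t\geq s\ \text{ and }\ A_k\supseteq C_k\text{ for all }k.
\]
Let \(L\) be \(L_+\) with a new least element \(\bot\). Every nonempty
family in \(L_+\) has the supremum
\begin{equation}\label{eq:join}
 \sup_i\,(t_i,A^i)=\Bigl(\inf_it_i,\ \bigl(\textstyle\bigcap_iA^i_k\bigr)_k\Bigr),
\end{equation}
because \(|\bigcap_iA^i_k|\leq\inf_in_k^{kt_i}\). Thus \(L\) is a
complete lattice, and \(\top=(0,\mathbf 0)\).

For \(u>0\), \(m\in\NN\) and \(A\in\mathcal C\), put
\[
 W(u,m,A)=\{(s,C)\in L_+:s<u,\ C_k\subseteq A_k\text{ for all }k<m\}.
\]
This upper set is Scott open. Indeed, suppose it contains the supremum
of a directed set \(E\subseteq L_+\). By \eqref{eq:join}, each of the
finitely many defining conditions holds for some member of \(E\); here
we use that a filtered family of finite sets contains its intersection.
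An upper bound of these members in \(E\) satisfies all the conditions.
For \(q=(t,A)\in L_+\) we take
\[
 V_m(q)=W(t+1/m,\,m,\,A).
\]

Let \(\tau\) be the metrizable product topology on \(L_+\), with each
\(\mathcal P(N_k)\) discrete. The set \(L_+\) is closed in
\([0,\infty)\times\mathcal C\), its order is \(\tau\)-closed, and each
\(W(u,m,A)\) is \(\tau\)-open.

\subsection{Chains and the Scott topology}

Call a sequence \(S=(S_k)_k\) \emph{narrow} if
\(S_k\subseteq\mathcal P(N_k)\) and \(|S_k|<n_k^2\) for all \(k\). For
narrow \(S\) and \(q=(t,A)\in L_+\), define \(r_m(q,S)=(t+3/m,B^m)\),
where
\begin{equation}\label{eq:chain}
 B^m_k=\begin{cases}
  A_k,&k<m,\\[1mm]
  A_k\cup\bigcup\bigl\{F\in S_k:|F|\leq n_k^{k(t+1/m)}\bigr\},&k\geq m.
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:chain}
The points \(r_m(q,S)\) form a strictly increasing sequence in \(L_+\)
with supremum \(q\). If \(x=(s,C)\in V_m(q)\) and \(C_k\in S_k\) for all
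\(k\geq m\), then \(r_m(q,S)\leq x\).
\end{lemma}

\begin{proof}
For \(k\geq m\), the set \(B^m_k\) is a union of at most
\(n_k^2\leq n_k^{2k/m}\) sets, each of size at most
\(n_k^{k(t+1/m)}\). Hence \(|B^m_k|\leq n_k^{k(t+3/m)}\). The same bound
is clear for \(k<m\), so \(r_m(q,S)\in L_+\). As \(m\) grows, \(t+3/m\)
decreases strictly to \(t\), while \(B^m_k\) decreases and eventually
equals \(A_k\). The first assertion follows from \eqref{eq:join}.

For the second, we have \(s<t+1/m\), and \(C_k\subseteq A_k=B^m_k\) for
\(k<m\). For \(k\geq m\) we have \(C_k\in S_k\) and
\(|C_k|\leq n_k^{ks}\leq n_k^{k(t+1/m)}\), so again
\(C_k\subseteq B^m_k\).
\end{proof}

\begin{proposition}\label{prop:ambient}
For each \(q\in L_+\), the sets \(V_m(q)\) form a neighbourhood base at
\(q\) in \(\Sigma L\). This space is compact, second countable, locally
compact, core-compact and sober.
\end{proposition}

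\begin{proof}
Given \(x_m=(s_m,C^m)\in V_m(q)\), apply Lemma~\ref{lem:chain} with
\(S_k=\{C^1_k,\ldots,C^k_k\}\). This shows that \(L\) itself has the
lifting property, so Lemma~\ref{lem:lifting} gives the first assertion.
Consequently \(L\) and the sets \(W(u,m,A)\) with \(u\) rational form a
countable base, and \(\tau\) refines the Scott topology on \(L_+\).

The space is compact because it has a least element. For \(q=(t,A)\),
the set
\[
 \{(s,C)\in L_+:s\leq t+1/(m+1),\ C_k\subseteq A_k\text{ for all }k<m\}
\]
lies between \(V_{m+1}(q)\) and \(V_m(q)\). It is \(\tau\)-compact, hence
Scott compact. So \(\Sigma L\) is locally compact and core-compact.

Finally, let \(Z\) be an irreducible closed set and
\(x,y\in Z\cap L_+\). For each \(m\), irreducibility shows that \(Z\)
meets \(V_m(x)\cap V_m(y)\), which equals \(V_m(x\vee y)\) by
\eqref{eq:join}. Hence \(x\vee y\in Z\). Thus \(Z\) is directed, and its
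supremum is its greatest element.
\end{proof}

\section{The covering lemma}\label{sec:covering}

The recursion needs a cardinal large enough to list all lifting problems
and small enough to leave room at every stage. We use a covering number
of Goldstern and Shelah. The general facts involved, namely
uncountability, transitivity and invariance under shifts, are theirs
\cite[Facts~1.4 and~1.5]{GoldsternShelah1993}; the proofs are included
below.

\begin{lemma}\label{lem:covering}
There is an uncountable cardinal \(\kappa\leq\mathfrak c\) with the
following properties.
\begin{enumerate}
\item\label{cov:cover}
There is a family \(\mathcal S\) of at most \(\kappa\) sequences \(S\),
with \(S_k\subseteq\mathcal P(N_k)\) and \(|S_k|\leq kn_k\), such that
for all configurations \(C^1,C^2,\ldots\), some \(S\in\mathcal S\)
satisfies \(C^m_k\in S_k\) whenever \(m\leq k\).
\item\label{cov:avoid}
For each \(H\subseteq L_+\) with \(|H|<\kappa\), there is
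\(f\in\prod_kN_k\) such that every \((t,A)\in H\) has
\(f(k)\notin A_k\) for infinitely many \(k\).
\end{enumerate}
\end{lemma}

\begin{proof}
For \(j\geq0\), call a product \(\prod_kX_k\) a \emph{\(j\)-box} if
\(|X_k|\leq n_{k+j}\) for all \(k\). Let \(\kappa_j\) be the least number
of \(j\)-boxes covering \(\prod_k[n_{k+j+1}]\). Singletons show that
\(\kappa_j\leq\mathfrak c\). Given a sequence of \(j\)-boxes, we can
choose a point whose \(k\)-th coordinate lies outside the \(k\)-th
factor of the \(k\)-th box. So \(\kappa_j\) is uncountable.

Deleting the first factor turns the covering problem for \(j\) into the
one for \(j+1\). Hence
\(\kappa_{j+1}\leq\kappa_j\leq n_{j+2}\cdot\kappa_{j+1}\), and all the
\(\kappa_j\) have a common value \(\kappa\). In particular, every
\((j+1)\)-box is a union of at most \(\kappa\) many \(j\)-boxes.

\ref{cov:cover}
Let \(Y_k=\mathcal P(N_k)^k\). Since
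\(kn_{k+2}\leq n_{k+2}^2\leq n_{k+3}\), we have
\(|Y_k|=2^{kn_{k+2}}\leq n_{k+4}\). Thus \(\prod_kY_k\) is a \(4\)-box,
and therefore a union of at most \(\kappa^4=\kappa\) many \(0\)-boxes
\(\prod_kX_k\) with \(X_k\subseteq Y_k\). For each of these, let \(S_k\)
be the set of all entries of the \(k\)-tuples in \(X_k\). Then
\(|S_k|\leq kn_k\). Given \(C^1,C^2,\ldots\), use a box containing the
point \(((C^1_k,\ldots,C^k_k))_k\).

\ref{cov:avoid}
Let \((t,A)\in H\). Since \(k\leq\log_2n_k\), all large \(k\) satisfy
\[
 |A_k|\leq2^{t(\log_2n_k)^2}\leq2^{n_k}=n_{k+1}.
\]
So the functions \(f\in\prod_kN_k\) with \(f(k)\in A_k\) for all large
\(k\) are covered by countably many \(1\)-boxes: take singletons on an
initial segment and the sets \(A_k\) afterwards. As \((t,A)\) ranges
over \(H\), we obtain fewer than \(\kappa=\kappa_1\) boxes. They cannot
cover \(\prod_kN_k=\prod_k[n_{k+2}]\), and any uncovered \(f\) will do.
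\end{proof}

\section{The sub-dcpo \texorpdfstring{\(D\)}{D}}\label{sec:recursive}

We construct countably infinite sets \(T_\alpha\subseteq L_+\) for
\(\alpha<\kappa\), enumerating each one when it is defined.

Let \(T_0\) consist of those \((t,A)\in L_+\) for which there is
\(\ell\in\NN\) with
\[
 A_\ell\neq\varnothing,\qquad A_k=\varnothing\text{ for all }k>\ell,
 \qquad \ell t\in\mathbb Z.
\]
Going up in the order increases neither \(\ell\) nor \(t\). Hence only
finitely many points of \(T_0\) lie above any given point of \(T_0\).

List all the triples of \(\kappa\times\NN\times\mathcal S\) as
\((\beta_\alpha,i_\alpha,S^\alpha)\), \(0<\alpha<\kappa\), with
repetitions allowed and with \(\beta_\alpha<\alpha\). To obtain such a
list, first list each triple \(\kappa\) times, and then reset
\(\beta_\alpha\) to \(0\) wherever \(\beta_\alpha\geq\alpha\).

At stage \(\alpha>0\), let \(q_\alpha\) be the \(i_\alpha\)-th point of
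\(T_{\beta_\alpha}\). The set \(\bigcup_{\beta<\alpha}T_\beta\) has fewer
than \(\kappa\) points; let \(f_\alpha\) be the function given for it by
Lemma~\ref{lem:covering}\ref{cov:avoid}. Put
\[
 \widetilde S^\alpha_k=S^\alpha_k\cup\bigl\{\{f_\alpha(k)\}\bigr\},
 \qquad
 T_\alpha=\{r_m(q_\alpha,\widetilde S^\alpha):m\in\NN\}.
\]
The sequence \(\widetilde S^\alpha\) is narrow because
\(kn_k+1<(k+1)n_k\leq n_k^2\). Finally, let
\[
 D=\{\bot\}\cup\bigcup_{\alpha<\kappa}T_\alpha.
\]

For \(\alpha>0\), formula \eqref{eq:chain} shows that the configuration
of each point of \(T_\alpha\) contains \(f_\alpha(k)\) for all large
\(k\). The configuration of an older point omits \(f_\alpha(k)\)
infinitely often. Therefore
\begin{equation}\label{eq:stage}
 x\in T_\beta,\quad y\in T_\alpha,\quad x\leq y
 \qquad\Longrightarrow\qquad\alpha\leq\beta.
\end{equation}
No selected point has configuration \(\mathbf 0\), so \(\top\notin D\).

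\begin{proposition}\label{prop:subdcpo}
\(D\) is closed under directed suprema in \(L\).
\end{proposition}

\begin{proof}
Let \(E\subseteq D\) be directed, with \(E\neq\{\bot\}\). Take the least
\(\beta\) such that \(E\) meets \(T_\beta\), and choose
\(x\in E\cap T_\beta\). The directed set \(E'=E\cap\up x\) has the same
supremum as \(E\), and \(E'\subseteq T_\beta\) by \eqref{eq:stage}. If
\(E'\) is finite, it contains its supremum. If it is infinite, then
\(\beta>0\) and \(E'\) is cofinal in the chain \(T_\beta\), so its
supremum is \(q_\beta\in D\).
\end{proof}

\begin{proposition}\label{prop:conditions}
\(D\) has the lifting property and satisfies \eqref{eq:density}.
\end{proposition}

\begin{proof}
Let \(q\) be the \(i\)-th point of \(T_\beta\), and let
\(x_m=(s_m,C^m)\in V_m(q)\) for each \(m\). Choose \(S\in\mathcal S\) for
the configurations \(C^m\) by Lemma~\ref{lem:covering}\ref{cov:cover}.
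The triple \((\beta,i,S)\) is treated at some stage \(\alpha\). By
Lemma~\ref{lem:chain}, the points \(r_m(q,\widetilde S^\alpha)\in D\)
increase to \(q\) and satisfy \(r_m(q,\widetilde S^\alpha)\leq x_m\).
This is the lifting property.

For \eqref{eq:density}, let \(x\in V\in\sigma(L)\). We need a point of
\(V\cap D\) below \(x\). As \(\bot\in D\), we may assume that
\(x=(s,C)\in L_+\). Choose \(j\) with \(V_j(x)\subseteq V\), and put
\(m=4j\). Define \(q=(t,A)\in T_0\) by
\[
 t=\lceil ms\rceil/m,\qquad A_k=C_k\ \ (k<m),\qquad A_m=\{1\},\qquad
 A_k=\varnothing\ \ (k>m).
\]
Then \(x\in V_m(q)\). Apply the first paragraph with \(x_m=x\) and all
other terms equal to \(q\). It gives a point
\(d=r_m(q,\widetilde S^\alpha)\in D\) below \(x\). The real coordinate
of \(d\) is \(t+3/m<s+1/j\), and its configuration agrees with \(C\) at
all \(k<m\). Hence \(d\in V_j(x)\subseteq V\).
\end{proof}

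\begin{theorem}[Chen \cite{Chen2026}]\label{thm:main}
The complete lattice \(L\) and its proper sub-dcpo \(D\) satisfy the
following.
\begin{enumerate}
\item The Scott space of \(L\) is sober, compact, second countable,
locally compact and core-compact.
\item \(D\) is meet-continuous. Its Scott space is compact, second
countable and core-compact; it is not sober and not locally compact.
\item Intersection with \(D\) gives isomorphisms
\(\sigma(L)\cong\sigma(D)\) and \(\Gamma(L)\cong\Gamma(D)\), although
\(L\) and \(D\) are not order isomorphic.
\end{enumerate}
In particular, Jia's question has a negative answer, and some locally
compact sober dcpo fails to be \(C_\sigma\)-unique.
\end{theorem}

\begin{proof}
Part (i) is Proposition~\ref{prop:ambient}. By
Propositions~\ref{prop:subdcpo} and~\ref{prop:conditions},
Lemma~\ref{lem:lifting} and Theorem~\ref{thm:transfer} apply to \(D\).
They give meet-continuity, non-sobriety and the two isomorphisms. They
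also show that \(D\) has no greatest element, so \(D\not\cong L\).
Second countability and core-compactness pass from \(\Sigma L\) to
\(\Sigma D\) through \(\sigma(L)\cong\sigma(D)\), and \(\Sigma D\) is
compact because \(\bot\in D\).

By Proposition~\ref{prop:compact} below, the nonempty open set
\(D\setminus\{\bot\}\) contains no compact neighbourhood of any point,
so \(\Sigma D\) is not locally compact. Alternatively, as in
\cite{Chen2026}, this follows from the theorem that a dcpo whose Scott
space is second countable and locally compact is sober
\cite[Theorem~4.13]{HeZhang2026}.
\end{proof}

\appendix
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}
\section{Proof of the failure of local compactness}\label{app:compact}

We use the classical fact that an uncountable \(G_\delta\) subset of a
compact metric space contains a homeomorphic copy of \(\{0,1\}^{\NN}\)
\cite[Theorem~3.11 and Corollary~6.5]{Kechris1995}. Looking at the Borel
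set of minimal points of a compact set is in the spirit of Hofmann and
Lawson's core-compact space that is not locally compact
\cite{HofmannLawson1978}. The thinning of the Cantor set at the end is a
standard device.

\begin{proposition}\label{prop:compact}
If \(K\subseteq D\setminus\{\bot\}\) is compact in \(\Sigma D\), then
\(K\) has empty interior.
\end{proposition}

\begin{proof}
Suppose not, and put \(Q=\up_LK\). By Theorem~\ref{thm:transfer}, \(K\)
is compact in \(\Sigma L\), and \(Q\) contains a nonempty Scott-open
subset of \(L\). Hence \(V_m(\top)\subseteq Q\) for some \(m\). The open
sets \(V_1((u,\mathbf 0))\) increase with \(u\) and cover \(L_+\), so
also \(Q\subseteq V_1(q)\) for some \(q=(u,\mathbf 0)\).

We first show that \(Q\) is \(\tau\)-compact. Its real coordinates are
bounded, so it suffices to show that it is \(\tau\)-closed. Let
\(y_i\in Q\) converge to \(y\) in \(\tau\), and put
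\(y'_j=\sup_{i\geq j}y_i\). The Scott-closed sets \(\dn y'_j\) decrease
and meet \(K\), so some \(x\in K\) lies in all of them. By
\eqref{eq:join}, \(y'_j\) converges to \(y\) in \(\tau\). Thus
\(x\leq y\), and \(y\in Q\).

Let \(M\subseteq K\) be the set of minimal points of \(Q\). Compactness
gives every chain in \(Q\) a lower bound in \(Q\), so \(Q=\up M\) by
Zorn's lemma. If \(\rho\) is a metric for \(\tau\), then \(Q\setminus M\)
is the union of the first projections of the compact sets
\[
 \{(x,y)\in Q\times Q:y\leq x,\ \rho(x,y)\geq1/j\}\qquad(j\in\NN).
\]
So \(M\) is a \(G_\delta\) subset of \(Q\). It is also uncountable.
Otherwise, take \(f\) for \(H=M\) from
Lemma~\ref{lem:covering}\ref{cov:avoid}, and put \(C_k=\varnothing\) for
\(k<m\) and \(C_k=\{f(k)\}\) for \(k\geq m\). Then
\((0,C)\in V_m(\top)\subseteq Q\) would lie above no point of \(M\).

There is therefore a \(\tau\)-continuous injection
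\(h:\{0,1\}^{\NN}\to M\). By uniform continuity, we can choose
\(\ell_1<\ell_2<\cdots\) so that the \(k\)-th set in the configuration
of \(h(z)\) depends only on the digits \(z_i\) with \(i<\ell_k\). Let
\(G\) be the image of the set of all \(z\) vanishing outside
\(\{\ell_1,\ell_2,\ldots\}\). Then \(|G|=\mathfrak c\), whereas
\(S_k=\{A_k:(t,A)\in G\}\) has at most \(2^{k-1}\) elements. So \(S\) is
narrow. Since \(G\subseteq V_1(q)\), Lemma~\ref{lem:chain} makes
\(r_1(q,S)\) a lower bound of \(G\).

By \eqref{eq:density} with \(V=L_+\), some point of some \(T_\beta\) lies
below \(r_1(q,S)\). As \(G\subseteq D\), condition \eqref{eq:stage} gives
\(G\subseteq\bigcup_{\alpha\leq\beta}T_\alpha\). Hence
\(|G|<\kappa\leq\mathfrak c\), a contradiction.
\end{proof}

\section*{Declaration of generative AI use}

This paper was written by an AI system. Its proofs have not been
machine-checked. The comparison with \cite{Chen2026} refers to the text
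of that preprint; the supplementary material announced there was not
consulted.

\end{document}
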